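\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ass}[teo]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\nd}{\partial^{\circ}}
\newcommand{\tb}{\bar t}
\newcommand{\gh}{\nabla_h}
\newcommand{\dvh}{\operatorname{div}_h}

\title{Mean curvature flow coupled to lateral diffusion:\\ mesh dynamics and breakdown of the linear finite element scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For curves, Pozzi and Stinner proved that Dziuk's semi-discrete scheme with linear elements, coupled to a diffusion equation, has a solution and converges together with its length element for as long as the exact solution is smooth. We show that this is false for closed surfaces, and we determine what happens instead. On the scale of the mesh size the vertices follow a limit system of ordinary differential equations, the mesh equation. The triangulations stay uniformly regular exactly as long as its solutions do. For every smooth flow there are shape regular, quasi-uniform meshes that degenerate arbitrarily early, however fine they are. For the shrinking sphere the discrete solution can even cease to exist arbitrarily early. Moreover, after an arbitrarily small random perturbation of the standard icosahedral meshes, almost surely the area element does not converge and the meshes degenerate before the sphere vanishes. All results hold with and without mass lumping.
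\end{abstract}

\noindent\textbf{Keywords:} mean curvature flow with a forcing term, surface PDE, parametric finite elements, mesh degeneration, non-convergence

\medskip
\noindent\textbf{MSC(2020):} 65M12, 65M15, 65M60, 53E10

\section{Introduction}

We consider closed surfaces $\G(t)\subset\R^3$ and fields $c(t):\G(t)\to\R$, $t\in[0,T]$, that satisfy
\begin{equation}\label{pde}
v=-H+f(c),\qquad \nd c+cHv=\Delta_\G c .
\end{equation}
Here $v$ is the velocity in the direction of the outer unit normal $\nu$, $H=\operatorname{div}_\G\nu$, and $\nd$ is the time derivative along normal trajectories. For $f=0$ the first equation is mean curvature flow.

The basic discretization of \eqref{pde} combines the methods of Dziuk \cite{D91} and of Dziuk and Elliott \cite{DE07}. Let $\G_h(t)$ be a triangulated surface with vertices $x_j(t)$, normal $\nu_h$ and tangential gradient $\gh$. Let $S_h$ be the space of continuous piecewise affine functions on it, with nodal basis $\varphi_j$ and interpolation operator $I_h$. One seeks the velocity $V=\sum_j\dot x_j\varphi_j$ and $c_h\in S_h$ such that $c_h(0)=I_hc(0)$ and
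\begin{align}
m(V,\psi)+\int_{\G_h}\gh\mathrm{id}:\gh\psi&=m\big(I_h(f(c_h))\nu_h,\psi\big)&&\text{for all }\psi\in S_h^3,\label{sV}\\
\frac{d}{dt}\int_{\G_h}c_h\varphi_j+\int_{\G_h}\gh c_h\cdot\gh\varphi_j&=0&&\text{for all }j.\label{sc}
\end{align}
The form $m$ is either the $L^2(\G_h)$ product, in which case we set $\lambda=0$, or its approximation by the vertex rule on each triangle (mass lumping, $\lambda=1$). This is a locally Lipschitz system of ordinary differential equations as long as all triangles have positive area, which we require of a solution.

For curves and $\lambda=1$ this is the scheme of Pozzi and Stinner \cite{PS17}. Extending Dziuk's analysis \cite{D94}, they proved that on fine grids the discrete solution exists on all of $[0,T]$, and that the tangent, the velocity, the field and the length element converge with order $h$. For closed surfaces and $f=0$, existence and convergence of the parametrization are known for elements of degree $k\ge6$ \cite{Li21}, and convergence of a time-discrete version is known for $k\ge3$ \cite{BL24}. These works leave open whether the theorem for curves extends to surfaces with linear elements, the setting in which the method was proposed. We show that it does not.

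A triangulation is \emph{$\Lambda$-regular} if all its triangles satisfy $\operatorname{diam}K\le\Lambda h$ and $|K|\ge h^2/\Lambda$. A \emph{regular family} is a sequence of $\Lambda_0$-regular initial surfaces, $h\to0$, which have their vertices on $\G(0)$ and are mapped homeomorphically onto $\G(0)$ by the closest point projection. The family is \emph{stable on $[0,\tb]$} if there is a $\Lambda$ such that, for all small $h$, the discrete solution exists and is $\Lambda$-regular on $[0,\tb]$. It \emph{degenerates before $\tb$} if no subsequence is stable on $[0,\tb]$. The \emph{icosahedral mesh} with $h=1/n$ is obtained by dividing each face of a regular icosahedron into $n^2$ congruent triangles and projecting the vertices radially onto the unit sphere.

\begin{teo}[Breakdown]\label{T1}
Let $\lambda\in\{0,1\}$.
\begin{enumerate}
\item For every solution of \eqref{pde} as in Assumption \ref{ass} and every $\tb\in(0,T]$ there is a regular family that degenerates before $\tb$.
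\end{enumerate}
Now let $f=0$ and let $\G(t)$ be the sphere of radius $\sqrt{1-4t}$.
\begin{enumerate}\setcounter{enumi}{1}
\item For every $\tb>0$ there is a regular family such that, for all small $h$, an edge shrinks to a point before time $\tb$. In particular, there is no discrete solution on $[0,\tb]$.
\item Move the vertices of the icosahedral meshes independently to uniformly distributed points of the sphere within distance $\varepsilon h$, where $\varepsilon>0$ is any sufficiently small number. There are $0<T_0<T_\varepsilon<\frac14$ such that almost surely the resulting regular family degenerates before $T_\varepsilon$, and the discrete area element $J_h(t)|_{K(0)}=|K(t)|/|K(0)|$ satisfies
\begin{equation}\label{nonconv}
\liminf_{h\to0}\|J_h(t)-(1-4t)\|_{L^1(\G_h(0))}>0\qquad\text{for all }t\in(0,T_0].
\end{equation}
Hence the discrete parametrizations do not converge in $H^1$.
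\end{enumerate}
\end{teo}

The exact flow of the sphere is a homothety, so the degeneration is produced by the scheme alone. The reason is a tangential velocity of size $h$ that oscillates from vertex to vertex. It changes the triangles at a rate that is independent of $h$, and we identify this motion as follows.

A \emph{planar mesh} $\cP$ is a triangulation of $\R^2$ that is $\Lambda$-regular with $h=1$ for some $\Lambda$. We denote its vertices by $p_j$ and use $S(\cP)$, $\varphi_j$, $I$ and $m$ as above. Let a symmetric matrix $A$ and a number $f$ be given, and set $H=\operatorname{tr}A$, $v=f-H$. We call $X\in S(\cP)^2$ a \emph{velocity of $\cP$} if there is a $\zeta\in S(\cP)$ such that $\nabla\zeta+Ap$ and $X-vAp$ are bounded functions of $p\in\R^2$ and, for all $j$,
\begin{align}
\int\nabla\zeta\cdot\nabla\varphi_j&=H\int\varphi_j,\label{M1}\\
m(X,\varphi_j)&=F_j(\nabla\zeta):=\int\Big((\nabla\zeta\cdot\nabla\varphi_j)\nabla\zeta-\tfrac12|\nabla\zeta|^2\nabla\varphi_j-f\varphi_j\nabla\zeta\Big).\label{M2}
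\end{align}
For $y\in\G(0)$ let $y(t)$ be the normal trajectory starting at $y$. We identify the tangent planes along it with $\R^2$ by an orthonormal frame whose time derivative is normal, and we take for $A$ and $f$ the values of $\nabla_\G\nu$ and $f(c)$ at $y(t)$. A \emph{solution of the mesh equation at $y$} is a family of uniformly regular planar meshes $\cP(t)$ with fixed connectivity and Lipschitz continuous vertices such that $p_0=0$ and, for almost every $t$,
\begin{equation}\label{ME}
\dot p_j=X_j-X_0\quad\text{for a velocity $X$ of }\cP(t).
\end{equation}
Finally, a \emph{tangent mesh at $y$} of a regular family is a local limit, along a subsequence, of $(\G_h(0)-x_0)/h$, where the $x_0$ are vertices that converge to $y$.

\begin{teo}[Convergence]\label{T2}
Under Assumption \ref{ass}, consider a regular family and let $\tb\in(0,T]$.
\begin{enumerate}
\item The family is stable on $[0,\tb]$ if and only if there is a $\Lambda$ such that every tangent mesh is the initial value of a $\Lambda$-regular solution of the mesh equation on $[0,\tb]$. In this case the solution is unique, and $(x_j(t)-x_0(t))/h\to p_j(t)$ uniformly in $t$ along the subsequence that defines the tangent mesh.
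\item If the family is stable on $[0,\tb]$ and $d$ is the signed distance to $\G(t)$, then for small $h$
\begin{gather*}
\sup_{[0,\tb]}\Big(\|\nu_h-\nu\|_{L^\infty}^2+\|c_h-c\|_{L^2}^2\Big)+\int_0^{\tb}\Big(\|V-v\nu\|_{L^2}^2+\|\gh(c_h-c)\|_{L^2}^2\Big)dt\le Ch^2,\\
\int_0^{\tb}\Big(\|d\|_{L^2}^2+\|c_h-c\|_{L^2}^2\Big)dt\le Ch^4 .
\end{gather*}
The norms are taken on $\G_h(t)$, and $C$ depends only on the exact solution and on the regularity constant of the surfaces $\G_h(t)$.
\item The family is stable on an interval $[0,T_0]$ that depends only on the exact solution and on $\Lambda_0$.
\end{enumerate}
\end{teo}

This also explains the condition $|h_{j+1}-h_j|\le Ch^2$ in \cite{PS17}: it makes all tangent grids uniform. Its analogue for surfaces does give convergence on $[0,T]$, but it can be satisfied only on tori (Corollary \ref{torus}). We do not claim that every family on the sphere degenerates, and we do not treat time discretizations or continuations beyond a collapse.

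The main analytical difficulty is the bound $|\nu_h-\nu|\le Ch$. The speed of the mesh is quadratic in $|\nu_h-\nu|/h$, so not even a logarithm may be lost. We measure the error by the distance function, as proposed in \cite{BL24}. A duality argument bounds its mean oscillation, and a blow-up argument in the spirit of \cite{AL87} turns this into a gradient bound of the kind proved for elliptic problems in \cite{RS82}.

Mesh distortion in computations with Dziuk's method is well known, and it has led to schemes with an artificial tangential motion \cite{BGN08,EF17}. Recent analyses of such schemes, with time steps of size $h^2$, cover linear elements for curves \cite{Bai26} and degree $k\ge6$ for surfaces \cite{YLi26}. The motion of the nodes has also been examined for the related moving finite element method \cite{ZB92}. A different approach discretizes evolution equations for $\nu$ and $H$. It converges for \eqref{pde} if $k\ge2$ \cite{KLL20} and for mean curvature flow if $k\ge1$ \cite{LT25}. For graphs, the coupled problem is treated in \cite{DS22}.

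Section \ref{S2} contains the assumptions and a dual problem, and Section \ref{S3} collects properties of the discretization, including two Liouville theorems. The error estimates are derived in Section \ref{S4}. Theorem \ref{T2} is proved in Section \ref{S5}, and Theorem \ref{T1} in Section \ref{S6}.

\section{The continuous problem}\label{S2}

\begin{ass}\label{ass}
The function $f$ belongs to $C^1(\R)$, and $f$, $f'$ are bounded. The surfaces $\G(t)$, $t\in[0,T]$, form a smooth family of closed, connected, embedded surfaces, $c$ is smooth, and \eqref{pde} holds.
\end{ass}

Near $\G(t)$ we set $\nu=\nabla d$, $\cA=\nabla^2d$, $P=\mathrm{Id}-\nu\otimes\nu$ and $\pi(x)=x-d\nu$. Functions on $\G(t)$ are extended by composition with $\pi$. Then
\[
\cA\nu=0,\qquad\partial_td=-v,\qquad\Delta d=H+O(|d|).
\]
An \emph{atom of radius $r$} on $\G(t)$, for small $r$, is a function $z_0$ with integral zero that is supported in a ball of radius $r$ and satisfies $|\nabla_\G^kz_0|\le r^{-2-k}$ for $k\le4$.

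\begin{lemma}\label{dual}
Let $\nd z+\Delta_\G z=-g$ on $[0,\tb]$ and $z(\tb)=z_0$. The following estimates hold with constants independent of $\tb\le T$, $L$ and $r$.
\begin{enumerate}
\item If $z_0=0$ and $L$ is large, then
\[
\|z(0)\|_{L^2}^2+\int_0^{\tb}\mathrm e^{2Lt}\big(\|z\|_{H^2}^2+\|\nd z\|_{L^2}^2+L^2\|z\|_{L^2}^2\big)dt\le C\int_0^{\tb}\mathrm e^{2Lt}\|g\|_{L^2}^2\,dt .
\]
\item If $g=0$ and $z_0$ is an atom of radius $r$, then
\[
\|z(0)\|_{L^1}+\int_0^{\tb}\|z\|_{W^{2,1}}dt\le C,\qquad\int_0^{\tb}\|z\|_{L^2}dt\le Cr|\log r| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, test the equation for $\tilde z=\mathrm e^{Lt}z$ with $L\tilde z-\Delta_\G\tilde z$ and use elliptic regularity. For the second, pull the equation back to $\G(0)$ and set $s=\tb-t$. The fundamental solution satisfies the Gaussian bounds
\[
|\nabla_x^k\nabla_y^lK(x,t;y,\tb)|\le Cs^{-1-(k+l)/2}\exp\big(-\operatorname{dist}(x,y)^2/(Cs)\big),\qquad k,l\le2,
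\]
see \cite[Chapter 9]{Fr64}. They give $\|z\|_{L^1}\le C$, $\|z\|_{L^2}\le Cr(r^2+s)^{-1}$ and $\|z\|_{W^{2,1}}\le Cr(r^2+s)^{-3/2}$. For $s\ge r^2$ one uses $\int z_0=0$ to replace $K$ by $r\nabla_yK$. For $s\le r^2$ one uses Duhamel's formula for $z-z_0$ and $\int\nabla_x^2K\,dy=0$. Integration in time completes the proof.
\end{proof}

\section{Spatial discretization}\label{S3}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and a subscript $j$ for the value at a vertex. For piecewise affine $g$ and $\chi$,
\begin{equation}\label{lump}
m(g,\chi)-(g,\chi)=\frac\lambda{12}\sum_K|K|\sum_{\text{edges }ij\text{ of }K}(g_i-g_j)(\chi_i-\chi_j)=O\Big(h^2\int|\gh g|\,|\gh\chi|\Big).
\end{equation}
The usual inverse and interpolation estimates will be used without comment. Since the dimension is two, they include interpolation of functions in $W^{2,1}\subset C^0$.

\begin{lemma}\label{mass}
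Consider a triangulation in which $\int\varphi_j$ is comparable to $h^2$ and at most $Cn^2$ vertices lie within $n$ edges of any vertex. Then the matrix $h^{-2}m(\varphi_i,\varphi_j)$ is positive definite on $\ell^2$, and the entries of its inverse decay exponentially with the graph distance. In particular, it is boundedly invertible on $\ell^p$, and the $L^2$ projection is bounded on $L^p$, for $1\le p\le\infty$.
\end{lemma}

\begin{proof}
The mass matrix $\mathsf M$ and the diagonal matrix $\mathsf L$ with entries $\int\varphi_j$ satisfy $\frac14\mathsf L\le\mathsf M\le\mathsf L$. The $n$-th term of $\mathsf M^{-1}=\sum_n(\mathrm{Id}-\mathsf L^{-1}\mathsf M)^n\mathsf L^{-1}$ thus has norm at most $Ch^{-2}(3/4)^n$, and its entries vanish beyond graph distance $n$.
\end{proof}

The next identity is of the type used in calibration arguments for mean curvature flow, see \cite{FHLS}. Note that $\gh\mathrm{id}:\gh\psi=\dvh\psi$.

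\begin{lemma}
If $\G_h$ is closed, oriented and contained in the tubular neighbourhood of $\G$, then for $\psi\in S_h^3$
\begin{equation}\label{id}
\int_{\G_h}\dvh\psi=\int_{\G_h}\Big((1-\nu\cdot\nu_h)\dvh\psi+\gh d\cdot\gh(\nu_h\cdot\psi)-(\nu_h-\nu)\cdot\cA\psi+(\nu_h\cdot\psi)\Delta d\Big),
\end{equation}
where gradients are taken on each triangle separately.
\end{lemma}

\begin{proof}
On each triangle extend $\psi$ constantly along $\nu_h$. Then
\[
\nu_h\cdot\operatorname{curl}(\nu\times\psi)=(\nu\cdot\nu_h)\dvh\psi-(\nu_h\cdot\psi)\Delta d+\nu_h\cdot\cA\psi-\gh d\cdot\gh(\nu_h\cdot\psi).
\]
By Stokes' theorem the integral over $\G_h$ vanishes. It remains to use $\cA\nu=0$.
\end{proof}

Now let $\cP$ be a $\Lambda$-regular planar mesh. For $\chi\in S(\cP)$ let $\cJ(\chi)$ be the sum over all edges of the modulus of the jump of $\nabla\chi$.

\begin{lemma}\label{ell}
Let $u\in S(\cP)$ have a bounded gradient, and let $|(\nabla u,\nabla\chi)|\le\beta\cJ(\chi)$ for all compactly supported $\chi\in S(\cP)$. Then $\|\nabla u-\xi\|_{L^\infty}\le C(\Lambda)\beta$ for some $\xi\in\R^2$. In particular, $u$ is affine if $\beta=0$.
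\end{lemma}

\begin{proof}
Set $N=\beta+\|\nabla u\|_{L^\infty}$. For $z\in C_c^\infty$ we have $\cJ(Iz)+\|\nabla(z-Iz)\|_{L^1}\le C\|\nabla^2z\|_{L^1}$, whence $|(u,\Delta z)|\le CN\|\nabla^2z\|_{L^1}$. By the Hahn--Banach theorem, $\Delta u=\sum\partial_k\partial_lg_{kl}$ with $|g_{kl}|\le CN$. The operators $\partial_k\partial_l\Delta^{-1}$ are bounded from $L^\infty$ to BMO \cite[Chapter IV]{St93}. So $u$ is the sum of a function with BMO seminorm at most $CN$ and of a harmonic function. The latter grows at most linearly and is therefore affine. Subtracting it from $u$ does not affect the hypotheses, so we may assume $u\in\mathrm{BMO}$. Affine functions in BMO are constant, and repeating the argument gives $\|u\|_{\mathrm{BMO}}\le CN$ with the new value of $N$.

Consider balls $B_r$ with an arbitrary common centre and $r\ge r_0(\Lambda)$. Let $\omega$ be a cut-off function equal to $1$ on $B_{2r}$ and to $0$ outside $B_{3r}$, and let $\omega_K=\max_K\omega$. For $k\in\R$ and $\chi=I(\omega^2(u-k))$ we have
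\[
|\nabla\chi-\omega_K^2\nabla u|\le C(\omega_Kr^{-1}+r^{-2})\max_K|u-k|\quad\text{on }K,
\]
and the left-hand side vanishes unless $K\subset B_{4r}\setminus B_r$. We test with $\chi$ and use $\cJ(\chi)\le C\|\nabla\chi\|_{L^1}$, an inverse estimate and Young's inequality. This yields
\[
\Phi(r):=\int_{B_r}|\nabla u|^2\le\frac C{r^2}\int_{B_{4r}\setminus B_r}|u-k|^2+C\beta^2r^2 .
\]
The BMO bound gives $\Phi(r)\le CN^2+C\beta^2r^2$. Poincar\'e's inequality on the annulus and hole filling \cite{Wi71} give $\Phi(r)\le\vartheta\Phi(4r)+C\beta^2r^2$ with $\vartheta<1$. Thus $\Phi(r_0)\le C\vartheta^nN^2+C_n\beta^2$ for every $n$. Since the centre is arbitrary, $N^2\le C\vartheta^nN^2+C_n\beta^2$, and we choose $n$ large.
\end{proof}

\begin{lemma}\label{par}
Let $g$ be a bounded vector field on $\R^2$. Let $u(t)\in S(\cP)$, $t\le0$, have uniformly bounded $\nabla u$ and $u_t$, and let $m(u_t,\varphi_j)+(\nabla u+g,\nabla\varphi_j)=0$ for all $j$. Then $u_t=0$. If $g=0$, then $u$ is affine.
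\end{lemma}

\begin{proof}
By Lemma \ref{mass}, $w=u_t$ and $w_t$ are bounded solutions of the equation with $g=0$. The same lemma gives $\|\omega w_t\|\le C\|\omega\nabla w\|$ for $\omega=\exp(-|p|/R)$ and large $R$. Set $E_0=m(I(\omega w),I(\omega w))$ and $E_1=\sum_K\omega_K^2\int_K|\nabla w|^2$. On each triangle $\omega$ varies by a factor $1+O(1/R)$. Testing with $I(\omega^2w)$ and with $I(\omega^2w_t)$ therefore gives
\[
E_0'+C^{-1}E_1\le CR^{-2}E_0,\qquad E_1'+C^{-1}\|\omega w_t\|^2\le CR^{-2}E_1 .
\]
On a time interval of length $3R^2$ we apply these two inequalities, and then the first one with $w_t$ in place of $w$. We obtain
\[
\|\omega w_t(t)\|^2\le CR^{-4}\|\omega w(t-3R^2)\|^2\le CR^{-2}.
\]
Hence $w_t=0$. By Lemma \ref{ell} the bounded function $w$ is a constant. Testing the equation for $u$ with a cut-off function of radius $R$ gives $|w|R^2\le CR$, so $w=0$. The last claim follows from Lemma \ref{ell}.
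\end{proof}

\section{Error estimates}\label{S4}

In this section $\G_h(0)$ is any surface that $\pi$ maps homeomorphically onto $\G(0)$ and whose vertices satisfy $|d|\le h^2$. We assume that the discrete solution exists and is $\Lambda$-regular on $[0,\tb]$, and that
\begin{equation}\label{H}
|d|\le h,\qquad|\nu_h-\nu|\le Mh\qquad\text{on }\G_h(t),\ t\in[0,\tb],
\end{equation}
with some $M\ge1$. The mesh size is small depending on $\Lambda$ and $M$. The constants in $C$ and $O(\cdot)$ depend only on $\Lambda$ and the exact solution. Those in $C_M$ and $O_M(\cdot)$ may also depend on $M$. In pointwise estimates, the modulus of a piecewise affine function stands for its maximum on the triangle.

The map $\pi:\G_h(t)\to\G(t)$ preserves the orientation of each triangle and has degree one by homotopy. It is therefore a homeomorphism, and we use it to identify functions on the two surfaces. Its Jacobian is $(\nu\cdot\nu_h)\det(\mathrm{Id}-d\cA)$, and the two metrics differ by $O(|d|+M^2h^2)=O(h)$. Furthermore, $\gh d=P_h\nu$ with $P_h=\mathrm{Id}-\nu_h\otimes\nu_h$, so that
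\begin{equation}\label{tilt}
|\gh d|\le|\nu_h-\nu|\le2|\gh d|,\qquad\nu_h-\nu=-\gh d+O_M(h^2).
\end{equation}
Define $\Pi z\in S_h$ by $(\Pi z,\chi)=\int_\G z\chi$ for all $\chi\in S_h$, and set
\[
D=I_hd,\qquad e=c_h-\Pi c,\qquad W=I_h(PV),\qquad E=h^2+\|D\|+\|e\| .
\]
A dot denotes the time derivative along the motion of $\G_h$. Since $\partial_td=-v$,
\begin{equation}\label{split}
V_j=(v_j+\dot D_j)\nu_j+W_j .
\end{equation}
The function $\Pi z$ is the $L^2$ projection of $z$ times the Jacobian. This projection is stable in $L^p$, and hence in $H^1$ by quasi-uniformity. The first factor of the Jacobian is $1+O_M(h^2)$, and the second is $1+O_M(h)$ in $W^{1,\infty}(\G_h)$. It follows that
\begin{equation}\label{Pi}
\begin{gathered}
\|\Pi z-z\|_{H^1}\le C_Mh\|z\|_{H^2},\qquad\|\Pi c-c\|\le C_M(h^2+\|D\|),\\
\|\Pi z-z\|_{W^{1,1}}\le Ch\|z\|_{W^{2,1}}+C_Mh^{-1}E\|z\| .
\end{gathered}
\end{equation}

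\begin{lemma}\label{L1}
\begin{enumerate}
\item We have $|V|+|\dot D|\le CM$, $|W|\le C_Mh$ and $|\gh(P_hV)|\le C_M$.
\item For $\chi\in S_h$,
\begin{equation}\label{normal}
|m(\dot D,\chi)+(\gh d,\gh\chi)|\le Ch^2\|\gh\chi\|_{L^1}+C_M\int_{\G_h}\big(h^2+|D|+|c_h-I_hc|\big)|\chi| .
\end{equation}
\item For $\psi\in S_h^3$ with $\psi_j\cdot\nu_j=0$ for all $j$,
\begin{equation}\label{weakW}
|m(W,\psi)|\le C_M\big(h^2+\|D\|+h\|\dot D\|+h\|e\|\big)\|\psi\|_{H^1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{sV} and \eqref{id}, $|m(V,\varphi_j)|\le CMh^2$. Lemma \ref{mass} then bounds $V$, and \eqref{split} bounds $\dot D$. If $\psi=\varphi_j\tau$ with a unit vector $\tau\perp\nu_j$, then $\nu_h\cdot\psi$ and $h\gh(\nu_h\cdot\psi)$ are $O(Mh)$. So \eqref{id} gives $|P_jm(V,\varphi_j)|\le C_Mh^3$. Since $W_i-P_jV_i=O(Mh)$ for neighbouring vertices, $|m(W,\varphi_j)|\le C_Mh^3$, and Lemma \ref{mass} bounds $W$. Finally $|P_hV|\le C_Mh$ by \eqref{split}, and an inverse estimate applies.

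2. Take $\psi=I_h(\chi\nu)$. On each triangle $\nu_h\cdot\psi-\chi$ is affine and of size $O_M(h^2|\chi|)$. Moreover, $\dvh\psi=\sum\chi_j\nu_j\cdot\gh\varphi_j=O_M(|\chi|)$ and $\cA\psi=O(h|\chi|)$. For neighbouring vertices, $\nu_i\cdot\nu_j=1+O(h^2)$ and $W_i\cdot\nu_j=O_M(h^2)$. Up to errors bounded by the last term of \eqref{normal}, the three terms of \eqref{sV} are therefore
\[
m(I_hv+\dot D,\chi),\qquad(\gh d,\gh\chi)+(H,\chi),\qquad m(I_hf(c),\chi).
\]
Since $f(c)-v=H$, it remains to apply \eqref{lump} to $m(I_hH,\chi)-(H,\chi)$.

3. We write $\simeq$ for equality up to the right-hand side of \eqref{weakW}. Since $I_h(\nu\cdot\psi)=0$, we have $\|\nu\cdot\psi\|+h\|\gh(\nu\cdot\psi)\|\le Ch^2\|\psi\|_{H^1}$. By \eqref{split} and \eqref{lump} this gives $m(W,\psi)\simeq m(V,\psi)$. Together with \eqref{tilt} it also gives
\[
\|\nu_h\cdot\psi+\gh d\cdot\psi\|+h\|\gh(\nu_h\cdot\psi)+P_h\cA\psi\|\le C_Mh^2\|\psi\|_{H^1}.
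\]
So the second and third terms in \eqref{id} cancel up to admissible errors, and $\int\dvh\psi\simeq-(H\gh d,\psi)$. As $|\nu_h\cdot\psi|\le C_Mh|\psi|$, the right-hand side of \eqref{sV} is $\simeq-(f(c)\gh d,\psi)$. Thus
\[
m(W,\psi)\simeq-(v\gh d,\psi)\simeq-\int_\G v\,\nabla_\G(d|_{\G_h})\cdot\psi .
\]
We integrate by parts on $\G$ and use $\|d\|\le\|D\|+Ch^2$.
\end{proof}

By the first part, the metric of each triangle changes at a relative rate of at most $C_M$. If $x(t)$ moves with velocity $V$, then $\pi(x(t),t)$ moves with velocity $v\nu+Y$, where $Y=PV-d(\partial_t\nu+\cA V)$ is tangential. By \eqref{split},
\begin{equation}\label{Y}
|Y|\le C_Mh,\qquad\|Y-W\|\le C_M(h^2+\|D\|+h\|\dot D\|).
\end{equation}
A function $\chi\in S_h$ with constant nodal values satisfies $\nd\chi=-Y\cdot\nabla_\G\chi$. Differentiating the definition of $\Pi$ and using an inverse estimate, we get
\begin{equation}\label{dPi}
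\|(\Pi z)^{\textstyle\cdot}-\Pi\nd z\|\le C_M\|z\| .
\end{equation}
For the same $\chi$, \eqref{pde} and \eqref{sc} give
\begin{equation}\label{eeq}
\frac d{dt}(e,\chi)=\int_\G\nabla_\G c\cdot\nabla_\G\chi-(\gh c_h,\gh\chi)+\int_\G cY\cdot\nabla_\G\chi .
\end{equation}

\begin{lemma}\label{L2}
We have $\frac d{dt}\|e\|^2\le C_Mh^2$ and $\sup_t\|e\|^2+\int_0^{\tb}(\|\gh e\|^2+\|\dot D\|^2)\,dt\le C_Mh^2$.
\end{lemma}

\begin{proof}
By \eqref{Pi} and \eqref{Y}, the right-hand side of \eqref{eeq} equals $-(\gh e,\gh\chi)+O_M(h\|\gh\chi\|)$. Hence $\frac d{dt}\|e\|^2+\|\gh e\|^2\le C_M(h^2+\|e\|^2)$. As $\|e(0)\|\le C_Mh^2$, Gronwall's lemma proves the claims on $e$.

Now \eqref{normal} gives $m(\dot D,\dot D)+(\gh d,\gh\dot D)\le C_Mh\|\dot D\|$. By \eqref{split}, the function
\[
(d-D)^{\textstyle\cdot}=I_hv-v+\sum_j\varphi_jV_j\cdot(\nu-\nu_j)
\]
has a gradient of size $O_M(h)$. Therefore $(\gh d,\gh\dot D)=\frac12\frac d{dt}\|\gh d\|^2+O_M(h^2)$, and we integrate in time.
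\end{proof}

In the next lemma it is essential that the first term on the right of \eqref{wD} is linear in $M$.

\begin{lemma}\label{L3}
For smooth functions $z$ on the moving surface,
\begin{align}
\Big|\frac d{dt}m(D,\Pi z)-\int_\G D(\nd z+\Delta_\G z)\Big|&\le CMh^2\big(\|z\|_{W^{2,1}}+\|\nd z\|_{L^1}\big)+C_ME\|z\|,\label{wD}\\
\Big|\frac d{dt}(e,\Pi z)-\int_\G e(\nd z+\Delta_\G z)\Big|&\le C_M\big(h^2+\|D\|+h\|\dot D\|+h\|\gh e\|\big)\|z\|_{H^2}+C_M\|e\|\|z\|.\label{we}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{dPi}, $\frac d{dt}m(D,\Pi z)=m(\dot D,\Pi z)+m(D,\Pi\nd z)+O_M(\|D\|\|z\|)$. Since $|\gh D|\le CMh$, \eqref{lump} and an inverse estimate give
\begin{equation}\label{mD}
\Big|m(D,\Pi g)-\int_\G Dg\Big|\le CMh^2\|g\|_{L^1},
\end{equation}
which we use for $g=\nd z$. Next, $m(\dot D,\Pi z)$ may be replaced successively by
\[
-(\gh d,\gh\Pi z),\qquad-(\gh d,\gh z),\qquad\int_\G(d|_{\G_h})\Delta_\G z,\qquad\int_\G D\Delta_\G z .
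\]
Each step causes an error bounded by the right-hand side of \eqref{wD}. This follows in turn from \eqref{normal}, from \eqref{Pi} and $|\gh d|\le Mh$, from the $O(h)$ difference of the metrics, and from $|d-D|\le Ch^2$.

For \eqref{we}, note that $(e,(\Pi z)^{\textstyle\cdot})=\int_\G e\,\nd z+O_M(\|e\|\|z\|)$, and take $\chi=\Pi z$ in \eqref{eeq}. We write $\simeq$ for equality up to the right-hand side of \eqref{we}. Comparing the metrics and using \eqref{Pi}, we find
\[
\int_\G\nabla_\G c\cdot\nabla_\G\chi-(\gh c_h,\gh\chi)\simeq-(\gh(c_h-c),\gh\chi)\simeq\int_\G(c_h-c)\Delta_\G z\simeq\int_\G e\Delta_\G z .
\]
Finally, take a Cl\'ement interpolant of $c\nabla_\G z$ and apply $P_j$ to its nodal values. The result $\psi$ satisfies $\|\psi-c\nabla_\G z\|+h\|\psi\|_{H^1}\le Ch\|z\|_{H^2}$. By \eqref{Y}, \eqref{lump}, \eqref{weakW} and Lemma \ref{L2},
\[
\int_\G cY\cdot\nabla_\G\chi\simeq(W,\psi)\simeq m(W,\psi)\simeq0 .\qedhere
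\]
\end{proof}

\begin{lemma}\label{L4}
We have $\int_0^{\tb}E^2dt\le C_Mh^4$. At all times $E\le C_Mh^{3/2}$, $|d|\le C_Mh^{5/4}$ and $|c_h-c|\le C_Mh^{1/2}$.
\end{lemma}

\begin{proof}
Set $[u]^2=\int_0^{\tb}\mathrm e^{-2Lt}\|u\|^2dt$. Solve the dual problem with $z_0=0$ and $g=\mathrm e^{-2Lt}D$, or $g=\mathrm e^{-2Lt}e$, respectively. By density we may insert the solutions in \eqref{wD} and \eqref{we}. Integrating in time and using Lemmas \ref{dual} and \ref{L2}, we obtain
\[
[D]\le C_M\big(h^2+L^{-1}[D]+L^{-1}[e]\big),\qquad[e]\le C_M\big(h^2+[D]+L^{-1}[e]\big).
\]
Choosing $L$ large, depending on $M$, proves the first claim.

Integrating $\frac d{dt}\|D\|^2\le2\|D\|\|\dot D\|+C_M\|D\|^2$ gives $\|D\|^2\le C_Mh^3$. By Lemma \ref{L2}, $\|e(t)\|^2\le\|e(s)\|^2+C_Mh^3$ for $0\le t-s\le h$. We average over $s$, or take $s=0$ if $t\le h$, and get $\|e\|^2\le C_Mh^3$. The pointwise bounds follow from $\|D\|_{L^\infty}^2\le C\|D\|\|D\|_{W^{1,\infty}}$ and from an inverse estimate for $c_h-I_hc$.
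\end{proof}

\begin{lemma}\label{L5}
If $M\ge M_0(\Lambda)$ and $h\le h_0(\Lambda,M)$, then $|\gh D|\le Mh/8$ on $[0,\tb]$.
\end{lemma}

\begin{proof}
By \eqref{wD}, \eqref{mD} and Lemmas \ref{dual} and \ref{L4}, every atom $z_0$ of radius $r$ on $\G(t)$ satisfies
\begin{equation}\label{bmo}
\Big|\int_{\G(t)}Dz_0\Big|\le CMh^2+C_Mh^{3/2}r|\log r| .
\end{equation}
Suppose that the lemma is false. Then there is a sequence of discrete solutions with $M\to\infty$ and $|\gh D|>Mh/8$ on some triangle at some time $t_0$. We can take $h$ so small that $C_Mh^{1/4}\to0$ for all constants $C_M$ above. Let $x_0$ be a vertex of this triangle.

Near $x_0$ the surface is a graph of vanishing slope. Along a subsequence, $(\G_h(t_0)-x_0)/h$ thus converges locally to a planar mesh $\cP$. As $|V|\le CM$, the limit is the same at the times $t_0+h^2\theta$ for bounded $\theta\le0$. On the rescaled meshes consider
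\begin{equation}\label{blow}
u_h(\theta)=\frac{D(t_0+h^2\theta)-D_0(t_0)}{Mh^2}.
\end{equation}
Its gradient and its derivative in $\theta$ are bounded by $C$, so a subsequence converges locally uniformly to some $u$. Take $\chi=\varphi_j$ in \eqref{normal} and divide by $Mh^2$. The right-hand side tends to zero by Lemma \ref{L4}. So does the contribution of $(\gh(d-D),\gh\varphi_j)=O(h^2)$. Hence
\[
m(u_\theta,\varphi_j)+(\nabla u,\nabla\varphi_j)=0\quad\text{on }\cP,
\]
and $|\nabla u(0)|\ge1/8$ on one triangle.

If $t_0/h^2$ has a finite limit along a subsequence, then $u$ is constant at its initial time, because $|D(0)|\le h^2$. By Lemma \ref{mass} the equation is a bounded linear differential equation in $\ell^\infty$. So $u$ remains constant, which is a contradiction. Otherwise Lemma \ref{par} gives $u=\xi\cdot p$ with $\xi\neq0$. Fix $z_1\in C_c^\infty(B_1)$ with $\int z_1=0$ and $\int(\xi\cdot p)z_1>0$. Transplant $(Rh)^{-2}z_1(\cdot/(Rh))$ from the tangent plane to $\G(t_0)$ and divide by the area element. The result is a bounded multiple of an atom of radius $2Rh$. Dividing \eqref{bmo} by $Mh^2$ and passing to the limit, we get $R\int(\xi\cdot p)z_1\le C$ for every $R$. This is again a contradiction.
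\end{proof}

\begin{cor}\label{apriori}
There are $M(\Lambda)$ and $h_0(\Lambda)$ such that, for $h\le h_0$, every discrete solution that is $\Lambda$-regular on $[0,\tb]$ satisfies \eqref{H}, and hence all estimates of this section.
\end{cor}

\begin{proof}
For large $M$, \eqref{H} holds strictly at $t=0$. As long as it holds, \eqref{tilt} and Lemmas \ref{L4} and \ref{L5} give $|d|\le h/2$ and $|\nu_h-\nu|\le Mh/4+Ch\le Mh/2$. The claim follows by continuity.
\end{proof}

\begin{rem}\label{defect}\rm
We shall need the following variant. Let $f=0$, disregard $c_h$ and $e$, and add a term $\sum_jR_j(t)\cdot\psi_j$ to the right-hand side of \eqref{sV}. Assume that $R_j\ne0$ for at most seven $j$ and that, as long as \eqref{H} holds,
\begin{equation}\label{Rj}
|R_j\cdot\nu_j|\le h^2,\qquad|P_jR_j|\le C_Mh^3 .
\end{equation}
Then Corollary \ref{apriori} and the bounds for $D$, $V$ and $W$, except \eqref{weakW}, remain valid. Indeed, the proof of Lemma \ref{L1}.1 is unchanged, and \eqref{normal} acquires the term $Ch^2\|\chi\|_{L^\infty}$. This term is at most $Ch\|\dot D\|$ in Lemma \ref{L2}, at most $Ch^2\|z\|_{W^{2,1}}$ in \eqref{wD}, and $O(h^2)$ in Lemma \ref{L5}. Terms of these sizes are already present there.
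\end{rem}

\section{Proof of the Convergence Theorem \ref{T2}}\label{S5}

We first show that the mesh equation determines the motion. Let $q(p)=\frac12p\cdot Ap$, so that \eqref{M1} reads $(\nabla(\zeta+q),\nabla\varphi_j)=0$. For $\xi\in\R^2$, integration by parts gives $\int(\xi\cdot\nabla\varphi_j)\nabla\zeta=\int(\xi\cdot\nabla\zeta)\nabla\varphi_j$. Hence
\begin{equation}\label{inv}
F_j(\nabla\zeta+\xi)=F_j(\nabla\zeta)+\xi\int(\nabla\zeta\cdot\nabla\varphi_j-f\varphi_j).
\end{equation}
So if $(\zeta,X)$ solves \eqref{M1}, \eqref{M2}, then so does $(\zeta+\xi\cdot p,X-v\xi)$.

\begin{lemma}\label{uniq}
Let $\cP$, $\cP'$ be $\Lambda$-regular planar meshes with the same connectivity, $p_0=p_0'=0$, and $\eta:=\sup_j|p_j-p_j'|\le\eta_0(\Lambda)$. Any velocities $X$ of $\cP$ and $X'$ of $\cP'$ satisfy
\[
|X_j-X_0-vAp_j|\le C,\qquad|(X_j-X_0)-(X_j'-X_0')|\le C\eta,
\]
where $C$ depends only on $\Lambda$ and on bounds for $A$ and $f$. In particular, velocities are unique up to constants, and a solution of the mesh equation is determined by its initial value.
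\end{lemma}

\begin{proof}
Let $\chi\in S(\cP)$ have compact support. Integration by parts on each triangle gives
\[
|(\nabla(\zeta+Iq),\nabla\chi)|=|(\nabla(Iq-q),\nabla\chi)|\le C\cJ(\chi).
\]
By Lemma \ref{ell} and \eqref{inv} we may assume that $|\nabla\zeta+Ap|\le C$. By \eqref{inv},
\begin{equation}\label{centre}
m(X-vAp_j,\varphi_j)=F_j(\nabla\zeta+Ap_j).
\end{equation}
The right-hand side is bounded by $C$, so Lemma \ref{mass} gives $|X-vAp|\le C$. We normalize $\zeta'$ and $X'$ in the same way.

Let $K'$ be the triangle of $\cP'$ that corresponds to $K$, and let $I'$ be the interpolation on $\cP'$. On $K$ the function $\zeta'$ differs by $O(\eta)$ from the affine extension of $\zeta'|_{K'}$. Hence $|I\zeta'-\zeta'|\le C\eta$ and $\nabla I\zeta'|_K=\nabla\zeta'|_{K'}+O(\eta)$. We also have
\[
\|\nabla(\chi-I'\chi)\|_{L^1}\le C\eta\cJ(\chi).
\]
To see this on $K'$, subtract from $\chi$ the affine extension of $\chi|_K$. Near $K$ the gradient of $\chi$ is then bounded by the sum $\cJ_K$ of the nearby jumps. Now $|\nabla I'\chi|\le C\eta\cJ_K$ on $K'$, and $\nabla\chi$ vanishes on $K'$ outside the set $K'\setminus K$ of area $O(\eta)$.

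Using \eqref{M1} on both meshes we obtain
\[
(\nabla(I\zeta'-\zeta),\nabla\chi)=(\nabla(I\zeta'-\zeta'),\nabla\chi)+(\nabla(\zeta'+q),\nabla(\chi-I'\chi))=O(\eta\cJ(\chi)).
\]
By Lemma \ref{ell}, after adding a linear function of bounded slope to $\zeta'$, we have $\nabla\zeta'|_{K'}=\nabla\zeta|_K+O(\eta)$ for all $K$. Subtracting \eqref{centre} for the two meshes gives $\sum_im(\varphi_i,\varphi_j)(X_i-X_i')=O(\eta)$. The sequence $X_i-X_i'$ is bounded, and by Lemma \ref{mass} it is $O(\eta)$.

For two solutions of \eqref{ME} with the same initial value, the first estimate shows that $\eta(t)$ is finite and continuous. The second estimate and Gronwall's lemma give $\eta=0$.
\end{proof}

Given a vertex $x_0$ and an orthonormal basis $\tau_1,\tau_2,\nu_0$ of $\R^3$ with $\nu_0=\nu(x_0)$, we write
\begin{equation}\label{coord}
x_j-x_0=h\,(p^h_{j,1}\tau_1+p^h_{j,2}\tau_2)+h^2\zeta_j^h\nu_0,\qquad X_j^h=h^{-1}(V_j\cdot\tau_1,V_j\cdot\tau_2).
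\end{equation}
Locally the $p_j^h$ form a triangulation of the plane, and $\G_h$ is a graph with slope $g=h\nabla\zeta^h$. For a function $\varphi$ with horizontal gradient $\xi$, the vector $\gh\varphi$ times the area element is
\[
\big(\xi+\tfrac12|g|^2\xi-(g\cdot\xi)g+O(|g|^4|\xi|),\ g\cdot\xi+O(|g|^3|\xi|)\big).
\]
Since $\int\nabla\varphi_j=0$, the horizontal and vertical parts of $\int_{\G_h}\gh\varphi_j$ are
\begin{equation}\label{exp}
h^3\int\Big(\tfrac12|\nabla\zeta^h|^2\nabla\varphi_j-(\nabla\zeta^h\cdot\nabla\varphi_j)\nabla\zeta^h\Big)+O(h^5),\qquad h^2\int\nabla\zeta^h\cdot\nabla\varphi_j+O(h^4).
\end{equation}
The remainders depend only on bounds for $\nabla\zeta^h$ and $|K|\nabla\varphi_j$ on the planar triangles at $p_j^h$.

\begin{lemma}\label{limit}
Consider discrete solutions that are $\Lambda$-regular on $[0,t_h]$, where $h\to0$ and $t_h/h^2\to\infty$, and coordinates \eqref{coord} at time $t_h$. Along a subsequence, $(p^h,\zeta^h,X^h)$ converges locally to $(\cP,\zeta,X)$. Here $X$ is a velocity of $\cP$ with associated function $\zeta$, for the limits $A$ and $f$ of $\cA$ and $f(c)$ at $x_0$.
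\end{lemma}

\begin{proof}
We first show that $\dot D_j(t_h)\to0$ for each $j$. Repeat the blow-up \eqref{blow} with $t_0=t_h$ and with $M$ fixed by Corollary \ref{apriori}. This time $\gh(d-D)/(Mh)$ converges to $g=\nabla(q-Iq)/M$, which is bounded and independent of $\theta$. By Lemma \ref{par}, $(\nabla u(0)+g,\nabla\varphi_j)=0$. By \eqref{normal}, any local limit $w$ of the bounded functions $\dot D(t_h)$ then satisfies $m(w,\varphi_j)=0$ for all $j$. Hence $w=0$.

The horizontal parts of $\nu_h$ and $\nu$ are $-h\nabla\zeta^h+o(h)$ and $hAp+o(h)$. So \eqref{H} gives compactness of $\zeta^h$ and a bound for $\nabla\zeta+Ap$. Likewise \eqref{split} and $|W|\le Ch$ give compactness of $X^h$ and a bound for $X-vAp$. Moreover, $V_j\cdot\nu_0\to v$, and $c_h-c\to0$ uniformly. Test \eqref{sV} with $h^{-2}\varphi_j\nu_0$ and with $h^{-3}\varphi_j\tau_k$. By \eqref{exp} the limits are \eqref{M1} and \eqref{M2}.
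\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The second assertion follows from Corollary \ref{apriori}, Lemmas \ref{L1}, \ref{L2} and \ref{L4}, \eqref{split} and \eqref{Pi}. As long as the discrete surface is $2\Lambda_0$-regular, the solution can be continued, and the metric of each triangle changes at a bounded relative rate. This proves the third assertion.

For the first, consider solutions that are $\Lambda$-regular on $[0,t_h]$ with $t_h\to t^*$, and vertices $x_0$ that define a tangent mesh at $y$. By \eqref{Y}, $x_0(t)\to y(t)$ uniformly. In \eqref{coord} let the frame evolve by $\dot\tau_k=-(\tau_k\cdot\dot\nu_0)\nu_0$. Since $\dot\nu_0=\partial_t\nu+\cA W_0=\partial_t\nu+O(h)$, it converges to the frame along $y(t)$, and
\[
\dot p_j^h=X_j^h-X_0^h+O(h).
\]
For each $j$ the right-hand side is bounded, by \eqref{split} and Lemma \ref{L1}. Along a subsequence the $p_j^h$ therefore converge uniformly to the vertices of $\Lambda$-regular planar meshes $\cP(t)$, $t\in[0,t^*]$. For each $t\in(0,t^*)$, Lemmas \ref{limit} and \ref{uniq} show that $X_j^h-X_0^h$ converges to $X_j-X_0$, where $X$ is a velocity of $\cP(t)$. By dominated convergence $\cP(t)$ solves the mesh equation. By uniqueness no further subsequence was needed. With $t_h=\tb$ this proves the necessity of the condition and the convergence statement.

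Conversely, let the condition hold with $\Lambda\ge\Lambda_0$, and suppose that the family is not stable. Along a subsequence there is a first time $t_h\le\tb$ at which a triangle satisfies one of the two inequalities for $2\Lambda$-regularity with equality. Choose $x_0$ on this triangle and pass to a tangent mesh. The argument above yields a solution of the mesh equation that is not $\Lambda$-regular at $t^*$. This contradicts uniqueness.
\end{proof}

\section{Proof of the Breakdown Theorem \ref{T1}}\label{S6}

\subsection{Meshes with alternating rows}

Let $a,r_1,r_2\in\R^2$ and $b=r_1+r_2$. In an orthonormal frame in which $a=|a|(1,0)$, write $r_k=|a|(s_k,\delta_k)$ and assume $\delta_k>0$. The mesh $\cP(a,r_1,r_2)$ has the vertices $\mathbb Za+\mathbb Zb$ and $r_1+\mathbb Za+\mathbb Zb$. The strips between its rows consist of translates of the triangles $(0,a,r_k)$ and $(0,r_k,r_k-a)$, alternately with $k=1$ and $k=2$. We call the mesh a \emph{lattice} if $r_1=r_2$. We abbreviate
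\[
\sigma=s(1-s),\qquad\gamma=1-2s,\qquad\varrho=\sigma/\delta,\qquad B=\delta_1+\delta_2,\qquad\mu=(1+2\lambda)/3 .
\]
For $a=(1,0)$ and $r=(s,\delta)$ consider the three triangles $(0,a,r)$, $(0,r,r-a)$ and $(0,r-a,-a)$. The values $N_i$ of $|K|\nabla\varphi_0$ and $o_i$ of $\nabla Iq$ on them are
\begin{gather*}
N_1=-\tfrac12(\delta,1-s),\qquad N_2=-\tfrac12(0,1),\qquad N_3=\tfrac12(\delta,-s),\\
o_1=\tfrac12(A_{11},\,2A_{12}s+A_{22}\delta-A_{11}\varrho),\qquad o_2=Ar-o_1,\qquad o_3=o_1-Aa .
\end{gather*}
Their contribution to $F_0(-\nabla Iq)-m(vAp,\varphi_0)$ is
\begin{equation}\label{G}
G(s,\delta)=\sum_{i=1}^3\Big((o_i\cdot N_i)o_i-\tfrac12|o_i|^2N_i+\tfrac16f\delta\,o_i\Big)-\tfrac1{12}(1-\lambda)v\delta A(2r-a).
\end{equation}

\begin{lemma}\label{rows}
The meshes $\cP(a,r_1,r_2)$ solve the mesh equation on every compact interval on which $\delta_1,\delta_2>0$ and
\begin{equation}\label{ode}
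\dot a=vAa,\qquad\dot b=vAb,\qquad\dot r_1=vAr_1-\frac{4|a|}{\mu B}\big(G(s_1,\delta_1)-G(s_2,\delta_2)\big).
\end{equation}
Here $G$ is computed in the frame attached to $a$.
\end{lemma}

\begin{proof}
The mesh and the function $q-Iq$ are invariant under the translations by $a$ and $b$ and under $p\mapsto r_1-p$. These maps act transitively on the vertices, so $(\nabla(q-Iq),\nabla\varphi_j)$ does not depend on $j$. Its sum over a period cell vanishes. Hence $\zeta=-Iq$ solves \eqref{M1}.

Set $X_j=vAp_j+U$ on $\mathbb Za+\mathbb Zb$ and $X_j=vAp_j-U$ at the other vertices. By \eqref{inv} and the symmetries it suffices to satisfy \eqref{M2} at the origin. There it reads
\[
\tfrac12\mu B|a|^2U=|a|^3\big(G(s_1,\delta_1)-G(s_2,\delta_2)\big).
\]
Since $\dot r_1=vAr_1-2U$, this gives \eqref{ode}.
\end{proof}

In particular, lattices move by $\dot p=vAp$ and stay regular. Theorem \ref{T2} now gives the analogue of the result for curves.

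\begin{cor}\label{torus}
If all tangent meshes of a regular family are lattices, then the family is stable and the error estimates hold on $[0,T]$.
\end{cor}

This applies to smooth images of uniform triangulations of a flat torus. The hypothesis forces all vertices to have six neighbours for small $h$. By Euler's formula it cannot hold on any other closed surface in $\R^3$.

\subsection{An arbitrary solution}

\begin{proof}[Proof of Theorem \ref{T1}.1]
For bounded $s$ and $\delta$, \eqref{G} gives
\[
G(s,\delta)=\tfrac18A_{11}^2(2\gamma\varrho,-\varrho^2)+\big(O(1),O(1+|\varrho|)\big).
\]
Moreover,
\begin{equation}\label{alg}
2s\gamma\varrho-\delta\varrho^2=s^2(1-s)(1-3s)/\delta .
\end{equation}
Since $\G(0)$ is closed, there are a point $y$ and a unit tangent vector $a$ at $y$ with $A_{11}=a\cdot Aa\ne0$. Take $b=(\frac12,B_0)$ with a small $B_0>0$. On some interval $[0,t_1]$, $t_1\le\tb$, the entry $A_{11}$ keeps at least half of its modulus, $\frac12\le|a|\le2$, and $(s_1+s_2,B)$ stays within $B_0/4$ of its initial value. Suppose that $\ell:=|(s_1,\delta_1)|\le B_0/4$. Then $\gamma_2=O(B_0)$, and $\varrho_2$ is comparable to $1/B_0$. Hence the first component of $G(s_2,\delta_2)$ is $O(1)$, and the second is at most $-1/(CB_0^2)$. With constants independent of $B_0$ we get
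\[
(s_1,\delta_1)\cdot\big(G(s_1,\delta_1)-G(s_2,\delta_2)\big)\ge\frac1C\Big(\frac{s_1^2}{\delta_1}+\frac{\delta_1}{B_0^2}\Big)-C\ell\ge\Big(\frac1{CB_0}-C\Big)\ell .
\]
For small $B_0$, \eqref{ode} thus implies $\frac d{dt}|r_1|\le-1$. If we start from $r_1=\vartheta b$ with a small $\vartheta>0$, the solution of \eqref{ode} approaches $\delta_1=0$ before time $t_1$. By Lemmas \ref{rows} and \ref{uniq}, the mesh equation has no solution on $[0,\tb]$ with initial value $\cP_0=\cP(a,\vartheta b,(1-\vartheta)b)$.

It remains to find a regular family that has the tangent mesh $\cP_0$ along the whole sequence. Take a smooth triangulation of $\G(0)$ by a polyhedron. After composing with a diffeomorphism of $\G(0)$, we may assume that $y$ is the image of an interior point of a face and that the differential there maps two edge vectors issuing from one corner to $a$ and $b/2$. Divide all faces into $n^2$ triangles and set $h=1/n$. In that face, shift every second row by the preimage of $(\vartheta-\frac12)hb$ times a fixed cut-off function which equals $1$ near the chosen point. Up to $o(h)$, each modified triangle is a fixed nondegenerate affine image of a triangle of $h\cP(a,\vartheta'b,(1-\vartheta')b)$ with $\vartheta\le\vartheta'\le\frac12$. So the family is regular for large $n$. By Theorem \ref{T2} it degenerates before $\tb$.
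\end{proof}

\subsection{A radially symmetric solution}

Let $f=0$ and let $\G(t)$ be the sphere with curvature $\kappa=(1-4t)^{-1/2}$. Then $A=\kappa\,\mathrm{Id}$ and $v=-2\kappa$, and \eqref{G} becomes
\begin{equation}\label{Gs}
G(s,\delta)=\frac{\kappa^2}8\big(2\gamma(\varrho-\beta\delta),\ 1-\varrho^2-\alpha\delta^2\big),\qquad\alpha=\frac{1+8\lambda}3,\quad\beta=\frac{2(1-\lambda)}3 .
\end{equation}
Under \eqref{ode} the sums $s_1+s_2$ and $B$ are constant. We introduce the new time $\int_0^t\kappa^2/(2\mu B)$, which tends to infinity as $t\to\frac14$. Then
\begin{equation}\label{sph}
s_1'=2\gamma_2(\varrho_2-\beta\delta_2)-2\gamma_1(\varrho_1-\beta\delta_1),\qquad\delta_1'=\varrho_1^2-\varrho_2^2+\alpha(\delta_1^2-\delta_2^2).
\end{equation}
Let $s_*=\cos72^\circ=0.3090\ldots$ and $\delta_*=\sin72^\circ=0.9510\ldots$, so that $\sigma_*=0.2135\ldots$

\begin{lemma}\label{box}
Let $s_1+s_2=2s_*$ and $B=2\delta_*$. Every solution of \eqref{sph} that starts in $Q=(3s_*-1,s_*)\times(0,\delta_*)$ stays in $Q$ and ends, by approaching $\delta_1=0$, in finite time. Moreover, $\delta_1'<0$ whenever $\delta_1\ge\frac14$.
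\end{lemma}

\begin{proof}
In $Q$ we have $s_*<s_2<1-s_*$, hence $|\sigma_1|\le\sigma_*\le\sigma_2$. For $\frac14\le\delta_1<\delta_*$ we have $\delta_1\delta_2>0.41$, and therefore
\[
\delta_1'\le(\delta_2^2-\delta_1^2)\Big(\frac{\sigma_*^2}{\delta_1^2\delta_2^2}-\alpha\Big)\le-0.05\,(\delta_2^2-\delta_1^2)<0 .
\]
On the side $s_1=s_*$,
\[
s_1'=2\gamma_*\big(\sigma_*(\delta_2^{-1}-\delta_1^{-1})-\beta(\delta_2-\delta_1)\big)<0 .
\]
On the side $s_1=3s_*-1$ we have $\gamma_2<0<\gamma_1$, $\gamma_1\sigma_1<-0.089$ and $\gamma_2\sigma_2>-0.082$, so $s_1'>0$. Hence the solution stays in $Q$. It enters the region $\delta_1\le\frac14$ in finite time and does not leave it.

In this region write $s=s_1$ and $\delta=\delta_1$. By \eqref{alg},
\[
\tfrac12(s^2+\delta^2)'\le-\frac{s^2(1-s)(1-3s)}\delta+\frac{2\gamma_2\sigma_2}{\delta_2}s-2\beta\gamma_2\delta_2s+\big(2\beta s\gamma_1-\alpha(\delta_2^2-\delta^2)\big)\delta .
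\]
The last bracket is at most $\frac16-0.88<-0.7$. We also have $|2\gamma_2\sigma_2/\delta_2|\le0.12$ and $(1-s)(1-3s)\ge0.05$. Since $-\gamma_2=4s_*-1-2s$, the third term is nonpositive unless $0<s<0.12$. In that range it is at most $0.6s$, while $(1-s)(1-3s)\ge0.56$. So the right-hand side is bounded by one of
\[
-0.05\,s^2/\delta+0.12|s|-0.7\delta,\qquad-0.56\,s^2/\delta+0.72|s|-0.7\delta .
\]
After multiplication by $\delta$ both are negative definite quadratic forms in $(|s|,\delta)$. Both are therefore at most $-C^{-1}\sqrt{s^2+\delta^2}$. So $\sqrt{s^2+\delta^2}$ decreases at a rate of at least $1/C$, and the solution exists only for a finite time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}.3]
For small $\varepsilon$ the perturbed meshes form a regular family with a deterministic constant $\Lambda_0$. Let $T_0$ be given by Theorem \ref{T2} with $T=\frac18$. At a corner of the icosahedron, the differential of the radial projection maps the two edges of a face to vectors of equal length which enclose an angle of $72^\circ$. They span a lattice $\cP(a,r,r)$ with $r=|a|(s_*,\delta_*)$. The point $(s_*,\delta_*)$ is a corner of $Q$. By shifting every second row by less than $\varepsilon/2$ we thus obtain a mesh $\cP_\varepsilon=\cP(a,r_1,r_2)$ with $(s_1,\delta_1)\in Q$ and $\delta_1>\frac14$. By Lemmas \ref{box} and \ref{uniq} there is a $T_\varepsilon\in(T_0,\frac14)$ such that no solution of the mesh equation on $[0,T_\varepsilon]$ starts from $\cP_\varepsilon$.

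Call a vertex \emph{$k$-good} if, within graph distance $k$, the rescaled mesh agrees with a congruent copy of $\cP_\varepsilon$ up to an error $1/k$. For each $k$ there is an open part of a face, near the corner, in which for large $n$ the unperturbed patches of this size agree with the lattice up to $\min\{\varepsilon/4,1/(2k)\}$. This part contains at least $n^2/C_k$ disjoint patches. Their centres are $k$-good independently, each with probability at least $1/C_k$. By Hoeffding's inequality and the Borel--Cantelli lemma, the following holds almost surely: for every $k$ and all large $n$ there are at least $n^2/(2C_k^2)$ vertices that are $k$-good. In this event $\cP_\varepsilon$ is a tangent mesh of every subsequence, and the family degenerates before $T_\varepsilon$.

Now let $0<t\le T_0$. In the solution starting from $\cP_\varepsilon$, the area of the triangle $(0,a,r_1)$ has changed by the factor $(1-4t)\delta_1(t)/\delta_1(0)$. By Lemma \ref{box} this factor equals $1-4t-2\omega$ with some $\omega>0$. There is a $k$ such that, for all large $n$, the corresponding triangle at every $k$-good vertex has $J_h(t)\le1-4t-\omega$. Otherwise a diagonal sequence would contradict the convergence statement of Theorem \ref{T2}. The total area of these triangles is bounded from below, which proves \eqref{nonconv}.
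\end{proof}

\subsection{A collapsing edge}

\begin{proof}[Proof of Theorem \ref{T1}.2]
Take the unperturbed icosahedral mesh with even $n$, and consider its vertex over the midpoint of an edge of the icosahedron. Let $\Sigma$ be the plane of symmetry that contains this edge, and let $\tau_2$ be a unit normal of $\Sigma$. By the two mirror symmetries at this vertex, the tangent mesh there is a lattice $\cP_0=\cP(a,r,r)$ with $a$ parallel to $\Sigma$ and $r=|a|(\frac12,\delta)$.

We split the vertex into two points $x_\pm=x_0\pm w\tau_2$ of the sphere, with $x_0\in\Sigma$ on the original ray and $w=\eta h$. Each of them keeps the three triangles on its side of $\Sigma$. The gap is filled by two thin triangles that join $x_\pm$ to the two neighbouring vertices in $\Sigma$. For each small fixed $\eta>0$ this is a regular family. By uniqueness the discrete solution remains symmetric, so $x_\pm(t)=x_0(t)\pm w(t)\tau_2$ with $x_0(t)\in\Sigma$. Let $\tilde\G_h(t)$ be the surface obtained by merging $x_\pm$ into $x_0$. Initially it is $\Lambda/2$-regular, with $\Lambda$ independent of $\eta$.

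\emph{Step 1: bounds independent of $\eta$.} Assume that $0<w\le2\eta h$ and that $\tilde\G_h$ is $\Lambda$-regular and satisfies \eqref{H}. Use the coordinates \eqref{coord} at $x_0$, noting that $\tau_2\perp\nu_0$. Then $\G_h$ arises from $\tilde\G_h$ by replacing $p_0^h=0$ with $(0,\pm w/h)$ and keeping the nodal values of $\zeta^h$. On the thin triangles $\partial_2\zeta^h=0$, and $\partial_1\zeta^h$ is the slope of an edge of $\tilde\G_h$. Thus $\nabla\zeta^h=O(M)$ and $|K|\nabla\varphi_j=O(1)$ on all nearby triangles, and \eqref{exp} holds uniformly in $w$.

Using \eqref{exp} near $x_0$ and \eqref{id} for $\tilde\G_h$ elsewhere, we get $|m(V,\varphi_j)|\le C_Mh^2$ and $|P_jm(V,\varphi_j)|\le C_Mh^3$ at all vertices of $\G_h$. Lemma \ref{mass} applies to $\G_h$ uniformly in $w$. As in Lemma \ref{L1} it follows that
\begin{equation}\label{wdot}
|V|\le C_M,\qquad|W|\le C_Mh,\qquad|\dot w|\le C_Mh .
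\end{equation}
Now compare the equations for $\G_h$, with those for $x_+$ and $x_-$ added, to \eqref{sV} on $\tilde\G_h$. They differ only at $x_0$ and its six neighbours, by vectors $R_j$. All horizontal terms are $O_M(h^3)$. In the vertical direction $V_\pm\cdot\nu_0=\dot x_0\cdot\nu_0$, the six large triangles change by a relative amount $O(\eta)$, and on the thin triangles both $|K|$ and $|K|\partial_1\varphi_j$ are $O(\eta)$. Therefore
\begin{equation}\label{Rsmall}
|R_j\cdot\nu_j|\le C_M(\eta+h)h^2,\qquad|P_jR_j|\le C_Mh^3 .
\end{equation}
Fix $M$ according to Remark \ref{defect}, and take $\eta$ and $h$ so small that \eqref{Rj} holds. We argue as in Corollary \ref{apriori} and Theorem \ref{T2}.3. This gives a $T_0>0$, independent of $\eta$ and $h$, such that the solution exists and all these bounds hold as long as $t\le T_0$ and $0<w\le2\eta h$.

\emph{Step 2: the edge shrinks.} We claim that there is a constant $C_0$ such that, in the situation of Step 1,
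\begin{equation}\label{claim}
\dot w(t)\le-h/C_0\qquad\text{if }\eta,h,t\le1/C_0\text{ and }t\ge C_0h^2 .
\end{equation}
Otherwise there is a sequence with $\eta,h,t\to0$, $t/h^2\to\infty$ and $\lim\dot w(t)/h\ge0$. Since $t\to0$, the rescaled surfaces $\tilde\G_h(t)$ converge to $\cP_0$. By \eqref{Rsmall} the normal components of the $R_j$ are $o(h^2)$. The proof of Lemma \ref{limit} therefore still gives $\dot D_j\to0$ and, along a subsequence, a limit $\zeta$ that solves \eqref{M1} with $\nabla\zeta+Ap$ bounded. By Lemma \ref{ell} and symmetry, $\zeta=-Iq+\xi\cdot p$ with $\xi=(\xi_1,0)$.

We pass to the limit in the equations for $\G_h$ tested with $h^{-3}\varphi_j\tau_2$. By \eqref{inv}, $\xi$ does not enter them. Let $Z$ be the second component of $\lim X^h-vAp$. It is bounded and has two values $Z_\pm$ at the origin. In the limit the thin triangles have no mass, and they exert no force on vertices other than $x_\pm$. Since $vAp$ is a velocity of $\cP_0$, we obtain
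\[
m(Z,\varphi_j)=0\quad(j\ne\pm),\qquad m(Z,\varphi_\pm)=\pm\rho .
\]
The three large triangles at $x_+$ contribute $|a|^3$ times the second component of \eqref{Gs} to $\rho$, with $\kappa=1$. On each thin triangle we have $\nabla\zeta=(\pm|a|/2,0)$ and $|K|\nabla\varphi_+\to(0,|a|/2)$, so each contributes $-|a|^3/16$. Hence
\[
\rho=-\tfrac18|a|^3(\varrho^2+\alpha\delta^2)<0 .
\]
By Lemma \ref{mass}, $Z\in\ell^2$ and $\rho\,(Z_+-Z_-)=m(Z,Z)>0$. Therefore $\lim2\dot w/h=Z_+-Z_-<0$. This contradiction proves \eqref{claim}.

\emph{Conclusion.} Fix $\eta$ small enough for Steps 1 and 2, and such that $3C_0\eta<\min\{\tb,T_0,1/C_0\}$. For small $h$, \eqref{wdot} keeps $w$ in $(0,2\eta h)$ up to time $C_0h^2$. From then on \eqref{claim} applies, and $w$ reaches zero no later than at time $C_0h^2+2C_0\eta<\tb$.
\end{proof}

\end{document}
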